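\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qed}{\hfill $\Box$ \par \bigskip}
\def\pf{\noindent {\bf Proof:} }
\def\id{{\rm id}}
\def\ot{\otimes}
\def\g{\mathfrak{g}}
\def\kb{\bar{k}}
\def\ut{\tilde{u}}
\def\B{\mathbf{B}}
\def\U{\mathbf{U}}
\def\W{\mathbf{W}}
\def\X{\mathbf{X}}
\def\T{\mathbf{T}}
\def\Z{\mathbf{Z}}
\def\Gsc{G^{sc}}
\def\Gad{G^{ad}}

\begin{document}

\title{Cocycle twisting, the Brauer group of a Hopf algebra and metaplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(H,R)$ be any finite dimensional quasi-triangular Hopf algebra over a field $k$ of characteristic zero. We prove that, up to Galois cohomology, the Brauer group $BM(k,H,R)$ is the group of rational points of a linear algebraic group with Lie algebra $H^2(H,k)$, in which the $2$-cocycles of $H$ parametrize a neighbourhood of the identity. In particular, $BM(k,H,R)$ is torsion if and only if $H^2(H,k)=0$. We then show that the Brauer group of the small quantum group $u_q(\g)$ is a metaplectic group: its identity component is the central extension of the adjoint Chevalley group $\Gad(k)$ by $Br(k)$ that is attached to the norm residue symbol. As an application we describe the full Brauer group of the Taft algebras of odd dimension.
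\end{abstract}

\section*{Introduction}

The Brauer group of a field is an abelian torsion group, and it is a second cohomology group. Its graded versions, due to Wall, to Childs, Garfinkel and Orzech and to Long, may be nonabelian, but they are still built from Galois cohomology and finite groups. Caenepeel, Van Oystaeyen and Zhang attached in \cite{CVZ}, \cite{CVZ2} a Brauer group $BM(k,H,R)$ to every quasi-triangular Hopf algebra. Taking the Drinfeld double, one gets the full Brauer group $BQ(k,H)$ of an arbitrary finite dimensional Hopf algebra. \par\medskip

These groups soon turned out to be of a different nature. They need not be torsion (\cite{VZ2}), and for Sweedler's Hopf algebra they contain the additive group of $k$ (\cite{VZ3}). Carnovale and Cuadra showed in \cite{CC} that $BM(k,E(n),R)$, for $R$ triangular, is the product of the Brauer-Wall group and the group of symmetric matrices of order $n$. They obtained the second factor by attaching a central simple module algebra $A^\sigma$ to each lazy cocycle $\sigma$. Further computations of this kind are in \cite{Ca} and \cite{CF}, and Zhang embedded $BM(k,H,R)/Br(k)$ into a group of braided Galois objects in \cite{Zh}. \par\medskip

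Later progress concerns algebraically closed fields. There the Brauer group is a group of braided autoequivalences (\cite{ENO}, \cite{DN}), and Davydov, Etingof and Nikshych observed in \cite{DEN} that such groups are affine algebraic. The full Brauer group of $E(n)$ was determined in \cite{BN}, where an infinitesimal version is credited to Cuadra and Davydov. The Brauer group of $u_q(\g)$ was determined in \cite{DEN}. Two problems remain: to find which invariant of a general $H$ governs the continuous part of its Brauer group, and to understand how this part interacts with the arithmetic of $k$. \par\medskip

In this paper we solve the first problem for all finite dimensional quasi-triangular Hopf algebras in characteristic zero, and the second one for small quantum groups. In Section 2 we take up the algebras $A^\sigma$ of \cite{CC} for cocycles that are not necessarily lazy. In Section 3 we use them as a chart. Theorem \ref{algebraic} states that the sheaf associated to the Brauer group is a linear algebraic group $\B$ over $k$, that $\sigma\mapsto[A^\sigma]$ is a smooth map onto a neighbourhood of its identity, and that
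$$Lie(\B)\cong H^2(H,k)=Ext^2_H(k,k).$$
Thus the dimension of the Brauer group depends neither on $R$ nor on the coproduct of $H$. We compare $BM(k,H,R)$ with $\B(k)$ in Theorem \ref{points}, and deduce that $BM(k,H,R)$ is torsion exactly when $H^2(H,k)=0$. \par\medskip

Section 4 is devoted to $u_q(\g)$, where $q\in k$ has order $\ell$. For $\ell$ as in \cite{DEN} we obtain a central extension
$$1\longrightarrow Br(k)\longrightarrow BM(k,u_q(\g),R)\longrightarrow Aut(\g)\longrightarrow 1.$$
Theorem \ref{metaplectic} identifies it over the subgroup $\Gad(k)$: it is Matsumoto's extension for the norm residue symbol of degree $\ell$. So, over a local field, the $\ell$-fold metaplectic cover of a Chevalley group is realized, up to a finite central subgroup, by finite dimensional algebras under the braided tensor product. The phenomenon disappears over an algebraically closed field. Quantum groups are also tied to metaplectic groups through Whittaker models (\cite{Ga}), but the relation found here is of another kind. We end by computing the full Brauer group of the Borel part of $u_q(\g)$, and in particular of the Taft algebras of odd dimension (Theorem \ref{borel}). \par\medskip

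For a general $H$ we do not determine the component group of $\B$, nor the exact image of $BM(k,H,R)$ in $\B(k)$.

\section{Notation and preliminaries}

The ground field $k$ has characteristic zero, and $\kb$ is an algebraic closure. We fix a quasi-triangular Hopf algebra $(H,R)$ of finite dimension $d$. We omit summation signs and write $\Delta(h)=h_1\ot h_2$ and $R=R^1\ot R^2=r^1\ot r^2$. Our conventions are
$$R\Delta(h)=\Delta^{op}(h)R,\qquad (\Delta\ot\id)(R)=R_{13}R_{23},\qquad (\id\ot\Delta)(R)=R_{13}R_{12}.$$
The characters of $H$ form a finite \'etale group scheme, denoted by $\X$. We write $Br(k)$ additively, except when it is viewed inside a larger group. Its subgroup of elements killed by a power of $m$ is $Br(k)\{m\}$.

\subsection{The Brauer group of a Hopf algebra}

Let $C$ be a commutative $k$-algebra. Module algebras over $C$ will always be faithfully projective as $C$-modules, and tensor products and endomorphisms are then taken over $C$. The braided product $A\#B$ of two $H$-module algebras is $A\ot B$ with multiplication
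$$(a\#b)(a'\#b')=a(R^2\cdot a')\#(R^1\cdot b)b'.$$
One calls $A$ {\em $H$-Azumaya} if the two maps $F,F'\colon A\ot A\to End(A)$,
$$F(a\ot b)(c)=a(R^2\cdot c)(R^1\cdot b),\qquad F'(a\ot b)(c)=(R^2\cdot a)(R^1\cdot c)b,$$
are bijective. The word {\em Azumaya} alone has its classical meaning, namely that $F_0(a\ot b)(c)=acb$ defines a bijection $F_0$. Two $H$-Azumaya algebras are equivalent if $End(M)\#A\cong End(N)\#B$ for some $H$-modules $M,N$ that are faithfully projective over $C$. The classes form a group $BM(C,H,R)$, which we abbreviate to $BM(C)$. It is functorial in $C$ and commutes with filtered colimits. By definition, $BQ(k,H)=BM(k,D(H),{\mathcal R})$ for the canonical structure ${\mathcal R}$ of the double.

A bimodule in the category of $H$-modules will be called {\em equivariant}. We need the following facts from \cite[Section 2]{CVZ2} and \cite[Section 3]{VZ}.

\begin{enumerate}
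\item[(B1)] Two $H$-Azumaya algebras are equivalent if and only if they are $H$-Morita equivalent, that is, there is an invertible equivariant bimodule between them. In particular, $[A]=1$ if and only if $A\cong End(M)$ for an $H$-module $M$.
\item[(B2)] If $M$ is an $H$-module, the braiding makes $A\ot M$ and $M\ot A$ into equivariant $A$-bimodules. The algebra $A$ is $H$-Azumaya if and only if these two monoidal functors are equivalences onto the category of equivariant bimodules.
\end{enumerate}

By (B2), being $H$-Azumaya is preserved by $H$-Morita equivalence, and an $H$-Azumaya algebra over a field has no nontrivial $H$-stable ideals.

\subsection{Small quantum groups}\label{quantum}

Let $\g$ be a split simple Lie algebra of rank $n$, with simple roots $\alpha_i$ and root lattice $Q$. The invariant form is normalized by $(\alpha,\alpha)=2$ for short roots. Let $e$ be the determinant of the Cartan matrix, and let $\Gsc$ and $\Gad$ be the split simply connected and adjoint groups. We assume throughout that

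\begin{quote}
$\ell$ is odd, larger than the Coxeter number, prime to $e$, and prime to $3$ in type $G_2$; and $q\in k$ is a primitive $\ell$-th root of unity.
\end{quote}

The matrix $((\alpha_i,\alpha_j))$ is then invertible modulo $\ell$. We fix a symmetric integer matrix $\gamma=(\gamma_{ij})$ that is inverse to it modulo $\ell$, and put $k_0=\mathbb{Q}(q)$.

Let $\ut$ be the quotient of the De Concini-Kac algebra $U_q(\g)$ by the $\ell$-th powers of the root vectors. It is a Hopf algebra generated by $E_i,F_i,K_i^{\pm1}$, where $K_i$ is grouplike and
$$\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i.$$
It is free of finite rank over the central Hopf subalgebra generated by the $K_i^{\pm\ell}$, whose spectrum is a split torus $\T$ of rank $n$. For $a=(a_i)\in\T(k)$ put
$$u_a=\ut/(K_i^\ell-a_i).$$
The small quantum group is $u=u_q(\g)=u_1$. Its Hopf subalgebras $u^{\ge}$ and $u^{\le}$ are generated by the $K_i$ together with the $E_i$, respectively the $F_i$. A character of $\ut$ vanishes on $E_i$ and $F_i$, hence on $K_i-K_i^{-1}$. So it sends each $K_i$ to $\pm1$, and $u$ has no nontrivial characters.

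The standard quasi-triangular structure is $R=\Theta R_0\in u^{\ge}\ot u^{\le}$. Here $\Theta$ is the truncated quasi-$R$-matrix, and $R_0$ acts by $q^{-(\lambda,\mu)}$ on a tensor product of vectors of weights $\lambda,\mu\in Q/\ell Q$. All of this is defined over $k_0$. We shall use three known results.

\begin{enumerate}
\item[(Q1)] Let $k=\mathbb{C}$ and fix $\log q$. A {\em weight module} is a finite dimensional $\ut$-module graded by $Q\ot\mathbb{C}$, on which $E_i,F_i$ have degrees $\alpha_i,-\alpha_i$ and $K_i$ acts in degree $\lambda$ by $q^{(\alpha_i,\lambda)}$. Weight modules form a rigid braided category, the braiding being given by $\Theta q^{-(\lambda,\mu)}$ followed by the flip (\cite{GP}). Weight modules with degrees in $Q$ are $u$-modules, and on them this is the braiding of $R$.
\item[(Q2)] $\dim H^2(u,k)=\dim\g$ (\cite{GK}).
\item[(Q3)] As $u$ is factorizable, $BM(\kb,u,R)$ is the group of braided autoequivalences of its module category over $\kb$ (\cite{DN}). By \cite{DEN} it contains a subgroup isomorphic to $\Gad(\kb)$. It is isomorphic to $Aut(\g\ot\kb)$ provided that
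\begin{equation}\label{large}
\ell \mbox{ is sufficiently large, or } \g=\mathfrak{sl}_N,\mathfrak{sp}_N,\mathfrak{so}_N \mbox{ and } \ell>N.
\end{equation}
\end{enumerate}

We use (Q3) only as a statement about abstract groups.

\subsection{Symbols and central extensions}\label{symbols}

For $a,b\in k^*$ let $(a,b)\in Br(k)$ be the class of the algebra with generators $x,y$ and relations $x^\ell=a$, $y^\ell=b$, $xy=qyx$. This is the {\em norm residue symbol}. It is bimultiplicative and skew-symmetric, and over a rational function field $k(t,t')$ the class $(t,t')$ has order $\ell$. By the Merkurjev-Suslin theorem, the symbol identifies $K_2(k)/\ell$ with the $\ell$-torsion of $Br(k)$. We refer to \cite{GS} for these facts.

The following is proved in \cite{St} and \cite{Mat}. The Steinberg group is the universal central extension of the perfect group $\Gsc(k)$. In any central extension of $\Gsc(k)$ it provides canonical lifts $h(a)$ of $\alpha^\vee(a)$, where $\alpha$ is a fixed long root. The {\em Steinberg cocycle}
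$$c(a,b)=h(a)h(b)h(ab)^{-1}$$
determines the extension up to isomorphism. In the Steinberg group its values generate the kernel. Moreover,
\begin{equation}\label{steinberg}
h(a)h(b)h(a)^{-1}h(b)^{-1}=c(a,b^2).
\end{equation}
Every homomorphism from $K_2(k)$ to an abelian group occurs as a Steinberg cocycle. We call the corresponding extension {\em Matsumoto's extension}.

\section{Cocycles and actions on central simple algebras}

By a {\em cocycle} over $C$ we mean a normalized right $2$-cocycle. This is a convolution invertible map $\sigma\colon H\ot H\to C$ such that the product $h\circ l=h_1l_1\sigma(h_2\ot l_2)$ on $H\ot C$ is associative with unit $1$. The resulting algebra $H_\sigma$ is a left $H$-Galois object. Cocycles are the points of an affine scheme $\Z$ of finite type over $k$.

Let $\W$ be the algebraic group of invertible $\theta\in H^*$ with $\theta(1)=1$. It acts on $\Z$ by
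$$\sigma^\theta(h\ot l)=\theta^{-1}(h_1l_1)\sigma(h_2\ot l_2)\theta(h_3)\theta(l_3),$$
and its orbits are the {\em cohomology classes}. The isomorphisms of Galois objects $H_\tau\to H_\sigma$ are the maps $h\mapsto h_1\theta(h_2)$ with $\tau=\sigma^\theta$. Since $\W$ is a direct factor of the unit group of a finite dimensional algebra, $H^1(k,\W)$ is trivial.

Let $A$ be an $H$-module algebra that is Azumaya over a local ring $C$. The given action and the trivial action are two algebra maps from $A$ to the semilocal ring $Hom(H,A)$. They are conjugate by the Skolem-Noether Theorem (cf. \cite{Mas}). Hence
\begin{equation}\label{inner}
h\cdot a=f(h_1)af^{-1}(h_2)
\end{equation}
for a convolution invertible $f\colon H\to A$ with $f(1)=1$, and we say that $f$ {\em implements} the action. The module axiom says that $\sigma(h\ot l)=f^{-1}(h_1l_1)f(h_2)f(l_2)$ is central. Then
\begin{equation}\label{projective}
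f(h)f(l)=f(h_1l_1)\sigma(h_2\ot l_2),
\end{equation}
and $\sigma$ is a cocycle. The other implementing maps are the $f*\theta$ with $\theta\in\W(C)$, and they give the cocycles $\sigma^\theta$. Thus $A$ has a well-defined cohomology class.

Conversely, let $\sigma$ be a cocycle over any $C$, and let $f(h)$ be left multiplication by $h$ in $H_\sigma$. Then $f$ is convolution invertible (\cite[Proposition 7.2.7]{Mon}) and satisfies (\ref{projective}). So (\ref{inner}) makes
$$A^\sigma=End(H_\sigma)$$
an $H$-module algebra. For lazy $\sigma$ this is the algebra of \cite[Lemma 3.8]{CC}. Cohomologous cocycles give isomorphic module algebras. Let $\Z^\circ\subset\Z$ be the affine open subscheme where $A^\sigma$ is $H$-Azumaya. It is $\W$-stable and contains the trivial cocycle.

The next lemma is a variant of \cite[Lemma 3.5]{CC}.

\begin{lemma}\label{untwist}
Let $H'$ be a Hopf subalgebra of $H$ with $R\in H\ot H'$, and let $A,B$ be $H$-module algebras. Suppose that an algebra map $f\colon H'\to A$ implements the action of $H'$ on $A$. Then
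$$\Phi_f\colon A\#B\to A\ot B,\qquad a\#b\mapsto af(R^2)\ot R^1\cdot b$$
is an isomorphism of algebras. If $H'=H$, it carries the action of $H$ to
$$h\cdot(a\ot b)=f(h_1)af(S(h_3))\ot h_2\cdot b.$$
\end{lemma}
\pf Put $j(b)=f(R^2)\ot R^1\cdot b$. The formula for $(\Delta\ot\id)(R)$ shows that $j$ is an algebra map. The formula for $(\id\ot\Delta)(R)$ gives
$$((R^2\cdot a)\ot1)\,j(R^1\cdot b)=(R^2_1\cdot a)f(R^2_2)\ot R^1\cdot b=j(b)(a\ot1),$$
so $\Phi_f$ is an algebra map. The same formula gives $(f(S(R^2))\ot1)\,j(R^1\cdot b)=1\ot b$. Hence $\Phi_f$ is surjective, and it is bijective because the ranks agree. The last assertion amounts to the identity
$$R^1h_2\ot S(h_1)R^2=h_1R^1\ot R^2S(h_2),$$
which follows from $R\Delta(h)=\Delta^{op}(h)R$. \qed

\begin{proposition}\label{invariants}
Let $C$ be local and let $A$ be both $H$-Azumaya and Azumaya, with cocycle $\sigma$.
\begin{enumerate}
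\item[(i)] Every algebra equivalent to $A$ is Azumaya. It has the same class in $Br(C)$ and the same cohomology class as $A$.
\item[(ii)] If $A=End(V)$ as an algebra, with $V$ free of rank $v$, then $End(H)\#A$ is isomorphic to the matrix algebra $M_v(A^\sigma)$ with the entrywise action. In particular, $\sigma\in\Z^\circ(C)$ and $[A]=[A^\sigma]$.
\end{enumerate}
\end{proposition}
\pf Let $f$ implement the action on $A$ and let $M$ be an $H$-module. By Lemma \ref{untwist}, $End(M)\#A$ is the algebra $End(M)\ot A$ with the action implemented by $h\mapsto h_1\ot f(h_2)$. This map satisfies (\ref{projective}) with the same $\sigma$. Applying the lemma to both sides of an equivalence, we get (i).

For (ii), consider the bijection
$$H_\sigma\ot V\to H\ot V,\qquad l\ot x\mapsto l_1\ot f(l_2)x.$$
By (\ref{projective}) it turns left multiplication by $h$ on the first factor into $h_1\ot f(h_2)$. This gives the isomorphism. The maps $F,F'$ of $M_v(A^\sigma)$ are those of $A^\sigma$ tensored with bijections, so $A^\sigma$ is $H$-Azumaya. \qed

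Algebras with trivial action give a homomorphism from $Br(k)$ to the centre of $BM(k)$. It is injective by (i).

\begin{corollary}\label{simple}
The map $(\beta,\sigma)\mapsto\beta[A^\sigma]$ is a bijection from $Br(k)\times\Z^\circ(k)/\W(k)$ onto the set of classes in $BM(k)$ of central simple algebras.
\end{corollary}
\pf Injectivity is Proposition \ref{invariants}(i). Multiplying by an element of $Br(k)$ turns any central simple algebra into a matrix algebra, and then (ii) applies. \qed

We need two properties of the action of $\W$.

\begin{lemma}\label{stabilizer}
For $\sigma\in\Z^\circ(C)$, the stabilizer of $\sigma$ in $\W_C$ is isomorphic to $\X_C$ as a $C$-scheme. In particular, it is finite \'etale.
\end{lemma}
\pf Let $A=A^\sigma$. Consider the Zariski sheaf $\mathcal{E}$, on $C$-algebras, of isomorphism classes of those equivariant $A$-bimodules that are locally isomorphic to $A$ as plain bimodules. As $A$ is a matrix algebra, this condition means that the bimodule is projective over the base, of the same rank as $A$. By (B2) these bimodules are the $A\ot M$ with $M$ an $H$-module of rank one. Hence $\mathcal{E}\cong\X_C$.

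Now let $\triangleright$ be an action of $H$ making the plain bimodule $A$ equivariant. From $(h_1\cdot a)(h_2\triangleright1)=h\triangleright a=(h_1\triangleright1)(h_2\cdot a)$ we see that $\theta(h)=f^{-1}(h_1)(h_2\triangleright1)f(h_3)$ is central, and that
$$h\triangleright a=f(h_1)\theta(h_2)af^{-1}(h_3).$$
By (\ref{projective}), such a formula defines a module structure if and only if $\theta(1)=1$ and
\begin{equation}\label{character}
\sigma^{-1}(h_1\ot l_1)\theta(h_2l_2)\sigma(h_3\ot l_3)=\theta(h)\theta(l).
\end{equation}
This says that $\theta$ is a character of the Hopf algebra obtained from $H$ by Doi's twisting. So $\theta$ is invertible, and (\ref{character}) is the equation $\sigma^\theta=\sigma$. The automorphisms of the plain bimodule $A$ are scalars, so different $\theta$'s give non-isomorphic equivariant bimodules. Hence $\mathcal{E}$ is also the stabilizer. \qed

\begin{lemma}\label{separate}
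Let $k=\kb$. The $\W$-invariant regular functions on $\Z$ separate the cohomology classes.
\end{lemma}
\pf Let $Y$ be the affine scheme of left $H$-comodule algebra structures on $k^d$ with bijective Galois map. A Galois object of a finite dimensional Hopf algebra over a field is cleft, so every point of $Y$ is isomorphic to some $H_\sigma$. By (\ref{character}) its stabilizer in $GL_d$ is finite. All $GL_d$-orbits therefore have the same dimension and are closed. Since $GL_d$ is reductive, invariant functions separate them. Now pull these functions back along $\sigma\mapsto H_\sigma$. \qed

\section{The Brauer group as an algebraic group}

\subsection{Representability and the Lie algebra}

Let $\B$ be the sheaf of groups associated to $C\mapsto BM(C)$ in the fppf topology. Its formation commutes with field extensions. Since $BM$ commutes with filtered colimits, we may test statements on finitely generated algebras $C$, and $\B(\kb)=BM(\kb)$.

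For an $H$-Azumaya algebra $A$ over $C$ we define
$$\delta(A)=\det(F^{-1}F_0)\in C.$$
The open set where $\delta(A)$ does not vanish is the locus where $A$ is Azumaya. By Proposition \ref{invariants}(i) it depends only on $[A]$. So the classes of Azumaya algebras form an open subfunctor $\U$ of $\B$, which contains the identity.

\begin{lemma}\label{bounded}
Let $k=\kb$. Every class in $BM(k)$ has a representative without nontrivial $H$-stable right ideals. Such a representative has dimension at most $d$.
\end{lemma}
\pf Let $A$ be $H$-Azumaya and let $M$ be a simple equivariant right $A$-module. As $A$ is $H$-simple, $M$ is projective over $A$ by Skryabin's theorem \cite[Theorem 3.5]{Sk}. Its trace ideal is nonzero and $H$-stable, so $M$ is a progenerator. Thus $A'=End_A(M)$ is $H$-Morita equivalent to $A$, and $A'$ is simple as an equivariant right module over itself. By Burnside's theorem, $End_k(A')$ is spanned by the products of a right multiplication and an operator from $H$. Hence $(\dim A')^2\le d\dim A'$. \qed

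Part (iii) of the next theorem is analogous to the computation of the tangent space of the formal Brauer group of a variety in \cite{AM}.

\begin{theorem}\label{algebraic}
Let $(H,R)$ be a finite dimensional quasi-triangular Hopf algebra over a field $k$ of characteristic zero.
\begin{enumerate}
\item[(i)] The sheaf $\B$ is a linear algebraic group over $k$.
\item[(ii)] The map $\sigma\mapsto[A^\sigma]$ is a smooth morphism from $\Z^\circ$ onto the open subvariety $\U$ of $\B$. Its geometric fibres are the cohomology classes.
\item[(iii)] It induces an isomorphism of vector spaces $H^2(H,k)\cong Lie(\B)$.
\end{enumerate}
\end{theorem}
\pf {\it The chart.} An Azumaya algebra is locally a matrix algebra. So Proposition \ref{invariants} shows that $\Z^\circ\to\U$ is an epimorphism of sheaves, and that two cocycles have the same image if and only if they are locally cohomologous. In other words, $\U$ is the quotient sheaf $\Z^\circ/\W$. The corresponding equivalence relation is the quotient of $\W\times\Z^\circ$ by the free action of the stabilizer group scheme, which is finite \'etale over $\Z^\circ$ by Lemma \ref{stabilizer}. This relation is therefore an affine scheme, smooth over $\Z^\circ$. By Artin's theorem on flat equivalence relations (\cite[Tag 04S6]{SP}), $\U$ is a quasi-separated algebraic space of finite type, and $\Z^\circ\to\U$ is smooth. \par\smallskip

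{\it Representability.} For a finite extension $k'/k$ and $g\in BM(k')$, the map $g\U_{k'}\to\B$ is an open immersion followed by a finite \'etale map. These maps cover $\B$. Indeed, if $C$ is finitely generated and $x\in\B(C)$, then the value of $x$ at a closed point is represented by such a $g$. Hence $\B$ is an algebraic space, locally of finite type. It is quasi-separated because its unit section factors through $\U$.

The $H$-Azumaya algebra structures on the spaces $k^i$, for $i\le d$, form a scheme of finite type. It maps to $\B$, and by Lemma \ref{bounded} this map is surjective on $\kb$-points. So $\B$ is of finite type. A quasi-separated group algebraic space of finite type over a field is a scheme (\cite[Lemma 4.2]{Ar}), and in characteristic zero it is smooth by Cartier's theorem. This proves (ii), and shows that $\Z^\circ$ is smooth. \par\smallskip

{\it The tangent space.} A cocycle over the dual numbers that reduces to the trivial one has the form $\varepsilon\ot\varepsilon+tx$, where $x$ is normalized and
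$$x(hl\ot m)+x(h\ot l)\varepsilon(m)=x(h\ot lm)+\varepsilon(h)x(l\ot m).$$
So the tangent space of $\Z^\circ$ at the trivial cocycle is the space of normalized Hochschild $2$-cocycles. The tangent space of the $\W$-orbit consists of the coboundaries. Now (iii) follows from (ii). \par\smallskip

{\it Affineness.} We may assume that $k=\kb$. Let $\B^0$ be the identity component and $\U^0=\U\cap\B^0$. The function $\sigma\mapsto\delta(A^\sigma)$ is $\W$-invariant, so it defines a nowhere vanishing regular function $\varphi$ on $\U^0$. Extend $\varphi$ by zero to $\B^0(k)$. We claim that the extension is regular.

Let $g=[B]\in\B^0(k)$ and let $\sigma$ vary in the preimage of $\U^0$. Consider the regular function
$$\psi(\sigma)=\delta(End(H)\#B\#A^\sigma).$$
It vanishes if $g[A^\sigma]\notin\U$. Otherwise $B\#A^\sigma$ is a matrix algebra, of an order $v$ that does not depend on $\sigma$; this case does occur, since $\B^0$ is irreducible. If $\tau$ is a cocycle of this matrix algebra, then Proposition \ref{invariants}(ii) gives
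$$\psi(\sigma)=\delta(M_v(A^\tau))=\delta(A^\tau)^{v^4}=\varphi(g[A^\sigma])^{v^4}.$$
By smooth descent $\varphi^{v^4}$ is regular on $g\U^0$. Since $\B^0$ is normal, so is $\varphi$. This proves the claim.

By the affinization theorem (\cite[III.3.8]{DG}), $\B$ has a connected normal subgroup $N$ such that $\B/N$ is affine and every regular function on $N$ is constant. As $\varphi$ is constant on $N$ and $\varphi(1)\ne0$, we have $N\subset\U$. By Lemma \ref{separate}, regular functions separate the points of $\U$. Hence $N$ is trivial. \qed

\begin{remark}{\normalfont
i) For $H=E(n)$ the space $H^2(H,k)$ is the space of symmetric matrices of order $n$. So $\dim\B=n(n+1)/2$ for every quasi-triangular structure. In the triangular case this agrees with \cite[Theorem 4.4]{CC}. \par\smallskip

ii) The proof shows that $\Z$ is smooth at the trivial cocycle. Thus, if $H$ admits a quasi-triangular structure, every normalized Hochschild $2$-cocycle is the first order term of a multiplicative cocycle over $k[[t]]$.}
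\end{remark}

\subsection{Rational points}

Let $\pi\colon BM(k)\to\B(k)$ be the natural homomorphism. Its target is the group of Galois invariant elements of $BM(\kb)$. We call
$$BM^0(k)=\pi^{-1}(\B^0(k))$$
the {\em identity component} of $BM(k)$. It is a normal subgroup of finite index. The proof of (ii) below adapts the classical Teichm\"uller cocycle (\cite{EM}). A similar obstruction for fusion categories appears in \cite{Sa}.

\begin{theorem}\label{points}
\begin{enumerate}
\item[(i)] The group $Ker(\pi)/Br(k)$ is in natural bijection with $H^1(k,\X)$.
\item[(ii)] Every element of $\B(k)$ has a positive power in the image of $\pi$. If $\X$ is trivial and $H^3(k,\kb^*)=0$, then $\pi$ is surjective.
\item[(iii)] If $\X$ is trivial, there is a central extension
$$1\longrightarrow Br(k)\longrightarrow BM^0(k)\longrightarrow\B^0(k)\longrightarrow1.$$
Moreover, $BM^0(k)$ has a subgroup $E$ that maps onto $\B^0(k)$ and satisfies $E\cap Br(k)=Br(k)\{d\}$.
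\end{enumerate}
\end{theorem}
\pf {\it (i)} Classes in $Ker(\pi)$ consist of central simple algebras. By Corollary \ref{simple}, they correspond modulo $Br(k)$ to the $\W(k)$-orbits of rational points in the $\W$-orbit of the trivial cocycle. The stabilizer of that cocycle is $\X$ and $H^1(k,\W)$ is trivial. So these orbits are classified by $H^1(k,\X)$. \par\smallskip

{\it (ii)} Let $g\in\B(k)$. Choose a finite Galois extension $k'/k$, with group $\mathcal{G}$, and an $H$-Azumaya algebra $A$ over $k'$ that represents $g$ and is equivalent over $k'$ to all its conjugates. By (B1), for each $s\in\mathcal{G}$ there is an invertible equivariant $A$-bimodule $M_s$ with $x\lambda=s(\lambda)x$ for $x\in M_s$ and $\lambda\in k'$. The bimodules $M_s\ot_AM_t$ and $M_{st}$ differ by an element of the group $P(A)$ of classes of invertible equivariant bimodules over $k'$. By (B2), $P(A)\cong\X(k')$ is finite.

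We first remove this discrepancy by passing to a power. By (B2), both $N\mapsto N\#A$ and $N\mapsto A\#N$ are isomorphisms $P(A)\to P(A\#A)$. So $A\#N\cong\rho(N)\#A$ for an automorphism $\rho$ of $P(A)$. It follows that
$$N^{\#m}\cong\bigl(N\rho(N)\cdots\rho^{m-1}(N)\bigr)\#A^{\#(m-1)},$$
which is trivial when $m$ is the product of the orders of $\rho$ and $P(A)$. Replace $g,A,M_s$ by $g^m,A^{\#m},M_s^{\#m}$. This step is not needed if $\X$ is trivial.

We can now choose equivariant isomorphisms $\mu_{s,t}\colon M_s\ot_AM_t\to M_{st}$. By (B2) they are unique up to scalars, so their failure to be associative is a $3$-cocycle $\omega$ of $\mathcal{G}$ with values in $k'^*$. Passing to an $m$-th power replaces $\omega$ by $\omega^m$, which is a coboundary for $m=|\mathcal{G}|$. If $H^3(k,\kb^*)=0$, we can instead make $\omega$ a coboundary by enlarging $k'$. In either case, after rescaling the $\mu_{s,t}$, the sum $D=\bigoplus_sM_s$ is an $H$-module algebra over $k$.

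Let $p\in k'\ot k'\subset D\ot k'$ be the separability idempotent. It is $H$-invariant and $p(D\ot k')p\cong A$. The ideal generated by $p$ contains all the $(s\ot\id)(p)$, whose sum is $1$. So $D\ot k'$ is $H$-Morita equivalent to $A$. Hence $D$ is $H$-Azumaya and $\pi([D])=g$. \par\smallskip

{\it (iii)} By (i) the kernel of $\pi$ is $Br(k)$. By Lemma \ref{stabilizer}, $\Z^\circ\to\U$ is a $\W$-torsor, so it is surjective on rational points. Thus each $g\in\U^0(k)$ has a unique lift $\hat g$ of the form $[A^\sigma]$. The group $\B^0$ is connected and linear over a field of characteristic zero, so $\B^0(k)$ is Zariski dense in it. Therefore every element of $\B^0(k)$ is a product of two elements of $\U^0(k)$, and the sequence is exact.

If $g,g',gg'\in\U^0(k)$, then $\hat g\hat g'$ and $\widehat{gg'}$ differ by the class in $Br(k)$ of a central simple algebra $A^\sigma\#A^\tau$ of degree $d^2$. So, writing $\iota(g)$ for the image of $\hat g$ in $BM^0(k)/Br(k)\{d\}$, we have $\iota(g)\iota(g')=\iota(gg')$ in this situation.

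For an arbitrary $g=xy$ with $x,y\in\U^0(k)$, put $\iota(g)=\iota(x)\iota(y)$. Then $\iota(g)\iota(z)=\iota(gz)$ for all rational $z$ in a dense open set. This shows that $\iota(g)$ does not depend on $x,y$ and that $\iota$ is a homomorphism on $\B^0(k)$. Take for $E$ the preimage of $\iota(\B^0(k))$. \qed

\begin{corollary}\label{torsion}
The group $BM(k,H,R)$ is torsion if and only if $H^2(H,k)=0$. For an arbitrary finite dimensional Hopf algebra $H$, the group $BQ(k,H)$ is torsion if and only if $H^2(D(H),k)=0$.
\end{corollary}
\pf An element of $Ker(\pi)$ becomes trivial over a finite Galois extension $k'$, and so do its powers. Modulo $Br(k)$ they lie in the finite set $H^1(Gal(k'/k),\X(k'))$. Hence $Ker(\pi)$ is torsion. By Theorem \ref{points}(ii), $BM(k)$ is then torsion if and only if $\B(k)$ is.

If $H^2(H,k)=0$, then $\B$ is finite. Otherwise $\B^0$ has positive dimension. It is defined over a finitely generated subfield $k_1$ of $k$, and $\B^0(k_1)$ is infinite. By Schur's theorem a torsion subgroup of $GL_N(k_1)$ is finite, so $\B(k)$ is not torsion. \qed

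\section{The Brauer group of $u_q(\g)$}

From now on $H=u$, with the hypotheses and notation of Subsection \ref{quantum}. Then $\X$ is trivial and $d$ is a power of $\ell$. The group $\B$ is defined over $k_0$.

\subsection{The subgroup arising from the torus}

Let $M$ be a $u_a$-module. The central grouplike elements $K_i^\ell$ act trivially in the adjoint action of $\ut$ on $End(M)$, so $End(M)$ is a $u$-module algebra. We put
$$A_a=End(u_a).$$
These algebras form a family over $\T$.

\begin{lemma}\label{torus}
The algebras $A_a$ are $u$-Azumaya. The map $a\mapsto[A_a]$ is a homomorphism of algebraic groups $\T\to\B^0$ over $k_0$, and its kernel is killed by $2$.
\end{lemma}
\pf All the assertions can be checked on complex points. If $M$ is a nonzero $u_a$-module, then $Hom(M,u_a)$ is a $u$-module and gives an $H$-Morita equivalence between $End(M)$ and $A_a$. Choose $\lambda$ with $q^{\ell(\alpha_i,\lambda)}=a_i$, and let $M_a$ be the Verma module of $\ut$ with highest weight $\lambda$. It is a $u_a$-module, and a weight module with degrees in $\lambda+Q$.

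In any rigid braided category the algebra $End(M)=M\ot M^*$ has bijective maps $F,F'$, and $End(M)\#End(N)\cong End(M\ot N)$ (\cite{VZ}). We apply this to weight modules. The degrees of $End(M_a)$ lie in $Q$, so by (Q1) the braiding on these algebras is that of $R$. Hence $End(M_a)$ and $A_a$ are $u$-Azumaya. Since $M_a\ot M_b$ is a $u_{ab}$-module, $[A_a][A_b]=[A_{ab}]$ over $\mathbb{C}$.

If $[A_a]=1$, then by (B1) the action on $A_a$ is implemented by an algebra map $f\colon\ut\to u\to A_a$. It is also implemented by the regular representation of $\ut$ on $u_a$. The latter is therefore $f*\chi$ for a character $\chi$ of $\ut$, and $a_i=\chi(K_i)^\ell=\pm1$. \qed

\begin{proposition}\label{adjoint}
There is an isomorphism $\B^0\cong\Gad$ over $k_0$, under which the image of $\T$ is a split maximal torus. If (\ref{large}) holds, then $\B$ is the automorphism group of $\g$.
\end{proposition}
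\pf We use the following case of the theorem of Borel and Tits \cite{BT}. An abstract homomorphism with Zariski dense image from $\Gsc(\kb)$ to an almost simple group over $\kb$ is the composite of the map induced by a field embedding and an isogeny.

Let $L$ be the Zariski closure in $\B_{\kb}$ of the subgroup $\Gad(\kb)$ given by (Q3). This subgroup is infinite and simple, so $L$ is connected and not solvable. Thus $L$ has a simple quotient, which has the type of $\g$ by the theorem just quoted. By Theorem \ref{algebraic} and (Q2), $\dim\B=\dim\g$. Hence $L=\B^0_{\kb}$, and $L$ is almost simple. The map $\Gsc(\kb)\to L(\kb)$ kills the centre, so a second application of the theorem shows that $L$ is adjoint. By Lemma \ref{torus}, $\B^0$ contains a split torus of rank $n$ over $k_0$, so it is split.

Under (\ref{large}) we have $\B(\kb)\cong Aut(\g\ot\kb)$. The identity components correspond, being the smallest subgroups of finite index. So conjugation gives a homomorphism from $\B$ to the automorphism group of $\B^0$ that is bijective on $\kb$-points. In characteristic zero it is an isomorphism. \qed

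Over $k$ the map $a\mapsto[A_a]$ is no longer multiplicative. We now compute the defect.

\begin{proposition}\label{product}
There is a sign $\epsilon$, independent of $k$, such that for all $a,b\in\T(k)$,
$$[A_a][A_b]=\beta(a,b)[A_{ab}],\qquad\mbox{where}\quad\beta(a,b)=\epsilon\sum_{i,j}\gamma_{ij}\,(a_i,b_j)\in Br(k).$$
\end{proposition}
\pf By Lemma \ref{torus} and Theorem \ref{points}(i), $[A_a][A_b]$ and $[A_{ab}]$ differ by an element of $Br(k)$. Since $A_{ab}$ is a matrix algebra, this element is the class of the underlying algebra of $A_a\#A_b$.

Let $k'=k(\kappa_1,\ldots,\kappa_n)$, where $\kappa_i^\ell=a_i$. The formulas
$$f_\kappa(K_i)=\kappa_i^{-1}K_i,\qquad f_\kappa(F_i)=\kappa_iF_i$$
define an algebra map from $u^{\le}$ to $u_a\ot k'\subset A_a\ot k'$. It implements the action of $u^{\le}$, because
$$K_i\cdot x=K_ixK_i^{-1},\qquad F_i\cdot x=(F_ix-xF_i)K_i.$$
As $R\in u\ot u^{\le}$, Lemma \ref{untwist} gives an isomorphism of $k'$-algebras
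$$\Phi_\kappa\colon(A_a\#A_b)\ot k'\longrightarrow A_a\ot A_b\ot k'.$$

For $s\in Gal(k'/k)$ write $s(\kappa_i)=q^{n_i(s)}\kappa_i$ with $0\le n_i(s)<\ell$. The conjugate of $\Phi_\kappa$ by $s$ is $\Phi_{s(\kappa)}$. Let $\chi_s$ be the character of $u^{\le}$ with $\chi_s(K_i)=q^{-n_i(s)}$ and $\chi_s(F_i)=0$. Checking on generators, we find $f_{s(\kappa)}=f_\kappa*\chi_s$. Therefore
$$\Phi_{s(\kappa)}(x\#y)=xf_\kappa(R^2)\chi_s(r^2)\ot r^1R^1\cdot y.$$
Only $R_0$ contributes to $(\id\ot\chi_s)(R)$, and this element equals $\prod_{i,j}K_j^{\gamma_{ij}n_i(s)}$. It acts on $A_b$ as conjugation by the same monomial
$$g_s=\prod_{i,j}K_j^{\gamma_{ij}n_i(s)},$$
now read in $u_b\subset A_b$. Thus $\Phi_{s(\kappa)}\Phi_\kappa^{-1}$ is conjugation by $1\ot g_s$.

So $A_a\#A_b$ is the form of the matrix algebra $A_a\ot A_b$ defined by this $1$-cocycle. The $g_s$ are defined over $k$ and commute with each other, and $K_j^\ell=b_j$ in $u_b$. Up to sign, the Brauer class of the form is then that of the $2$-cocycle
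$$g_sg_tg_{st}^{-1}=\prod_{i,j}b_j^{\,\gamma_{ij}(n_i(s)+n_i(t)-n_i(st))/\ell}.$$
Finally, $b_j^{(n_i(s)+n_i(t)-n_i(st))/\ell}$ is the standard $2$-cocycle of the cyclic algebra $(a_i,b_j)$, again up to a universal sign (\cite[Section 4.7]{GS}). \qed

For commuting $g,g'\in\Gad(k)$ let $\langle g,g'\rangle\in Br(k)$ be the commutator of any lifts of $g$ and $g'$ to $BM(k)$. On a torus this pairing is bimultiplicative. By Theorem \ref{points}(iii) its values lie in $Br(k)\{\ell\}$. Since $\gamma$ is symmetric and the symbol is skew-symmetric, Proposition \ref{product} gives
\begin{equation}\label{commutator}
\langle x(a),y(b)\rangle=2\epsilon\,\gamma(x,y)\,(a,b)
\end{equation}
for all cocharacters $x,y\in\mathbb{Z}^n$ of $\T$ and all $a,b\in k^*$. Here $\gamma(x,y)=\sum_{i,j}\gamma_{ij}x_iy_j$.

\subsection{The metaplectic extension}

Let $G^+$ denote the image of $\Gsc(k)$ in $\Gad(k)$. The kernel and the cokernel of $\Gsc(k)\to\Gad(k)$ are abelian groups killed by $e$, which is prime to $\ell$.

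\begin{theorem}\label{metaplectic}
Let $\g$, $\ell$ and $q\in k$ be as in Subsection \ref{quantum}.
\begin{enumerate}
\item[(i)] The identity component of $BM(k,u_q(\g),R)$ is a central extension
$$1\longrightarrow Br(k)\longrightarrow BM^0(k)\longrightarrow\Gad(k)\longrightarrow1.$$
\item[(ii)] There is an integer $m$, prime to $\ell$ and independent of $k$, such that the pull-back of this extension to $\Gsc(k)$ is Matsumoto's extension for the symbol $m\,(a,b)$.
\item[(iii)] The class of the extension in (i) is the only element of $H^2(\Gad(k),Br(k)\{\ell\})$ with this pull-back.
\item[(iv)] If (\ref{large}) holds, then (i) is the restriction of a central extension
$$1\longrightarrow Br(k)\longrightarrow BM(k,u_q(\g),R)\longrightarrow Aut(\g)\longrightarrow1.$$
In particular, $BM^0(k)$ is then the whole Brauer group if the Dynkin diagram has no symmetries.
\end{enumerate}
\end{theorem}
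\pf Part (i) follows from Theorem \ref{points}(iii) and Proposition \ref{adjoint}. The subgroup $E$ of that theorem shows that the class of the extension has coefficients in $Br(k)\{\ell\}$. In particular, the Steinberg cocycle $c$ of the pull-back takes values in $Br(k)\{\ell\}$. It is compatible with field extensions. \par\smallskip

{\it (ii)} We take the image of $\T$ as maximal torus. Let $\alpha$ be a long root. By Lemma \ref{torus}, $2\alpha^\vee$ is the image of a cocharacter $x$ of $\T$. By (\ref{steinberg}) and (\ref{commutator}),
$$4\,c(a,b^2)=\langle x(a),x(b)\rangle=\epsilon\,\gamma(x,x)\,(a,b^2).$$
Choose $m$ with $4m\equiv\epsilon\gamma(x,x)$ modulo $\ell$. As $\ell$ is odd, $c(a,b^2)=m\,(a,b^2)$ over every field containing $k_0$. Hence $c(a,b)-m\,(a,b)$ is split by $k(\sqrt b)$, so it is killed by $2$. It also has odd order, so it vanishes.

It remains to see that $m$ is prime to $\ell$. Suppose that a prime $p$ divides both. We work over $K=k_0(t,t')$. The push-out of our extension of $\Gsc(K)$ along multiplication by $\ell/p$ has trivial Steinberg cocycle, so it splits. Thus $\ell/p$ kills $\langle g,g'\rangle$ whenever $g,g'$ come from the maximal torus of $\Gsc(K)$. For any cocharacters $y,z$ of $\T$, the images of $ey$ and $ez$ lift to that torus. Then (\ref{commutator}) gives
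$$(\ell/p)\,2e^2\gamma(y,z)\,(t,t')=0.$$
Since $(t,t')$ has order $\ell$, the prime $p$ divides $\gamma(y,z)$ for all $y,z$. This is impossible, because $\gamma$ is invertible modulo $\ell$. \par\smallskip

{\it (iii)} We show that a central extension of $\Gad(k)$ by $D=Br(k)\{\ell\}$ splits if its pull-back to $\Gsc(k)$ does. A splitting of the pull-back maps the centre of $\Gsc(k)$ to $D$. It therefore kills the centre and gives a splitting over $G^+$. This splitting is unique because $G^+$ is perfect, so its image is normal. The quotient is a central extension of an abelian group killed by $e$ by the uniquely $e$-divisible group $D$, and such an extension splits. \par\smallskip

{\it (iv)} By Proposition \ref{adjoint}, $\B(k)=Aut(\g)$. This group is generated by $\Gad(k)$ and the diagram automorphisms, which are defined over $k_0$. By class field theory, $H^3(k_0,\bar k_0^*)=0$ for the number field $k_0$. So the diagram automorphisms lift to $BM(k_0)$ by Theorem \ref{points}(ii). \qed

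Multiplication by $m$ is an automorphism of $Br(k)\{\ell\}$. So the value of $m$ does not affect the isomorphism class of the group $BM^0(k)$, which is thus completely determined. We have not computed the class of the extension in (iv) beyond $\Gad(k)$.

\begin{corollary}\label{derived}
The commutator subgroup of $BM^0(k)$ is a perfect central extension
$$1\longrightarrow K_2(k)/\ell\longrightarrow[BM^0(k),BM^0(k)]\longrightarrow G^+\longrightarrow1.$$
If $k$ is a non-archimedean local field, its pull-back to $\Gsc(k)$ is the $\ell$-fold metaplectic cover. The group $Br(k)$ is a direct factor of $BM^0(k)$ if and only if it has no $\ell$-torsion.
\end{corollary}
\pf Let $E^+\subset E$ be the image of the Steinberg group. It is perfect, and it is the commutator subgroup of $\pi^{-1}(G^+)$, hence normal in $BM^0(k)$. By Theorem \ref{metaplectic}(ii) and the Merkurjev-Suslin theorem, the values of $c$ generate the $\ell$-torsion of $Br(k)$, which is $K_2(k)/\ell$.

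An element of $E^+\cap Br(k)$ comes from an element of the Steinberg group lying over the centre of $\Gsc(k)$. Its $e$-th power is thus killed by $\ell$. As it lies in $Br(k)\{\ell\}$, it is itself killed by $\ell$. So $E^+\cap Br(k)=K_2(k)/\ell$.

Finally, $E/E^+$ is a central extension of an abelian group killed by $e$ by a uniquely $e$-divisible group, so it is abelian. Since $BM^0(k)=E\cdot Br(k)$, the commutator subgroup of $BM^0(k)$ is $E^+$. Over a local field $(a,b)$ is the Hilbert symbol of degree $\ell$, which defines the metaplectic cover. The last assertion follows from the first one and Theorem \ref{points}(iii). \qed

\subsection{The full Brauer group of the Borel part}

Let $\Gamma=Q/\ell Q$. The $u$-modules form a braided subcategory $\mathcal{C}$ of the category of $D(u^{\ge})$-modules. The one dimensional $D(u^{\ge})$-modules are defined over $k$, and their direct sums form a subcategory $\mathcal{P}$. It is the category of $\Gamma$-graded spaces, braided by a bicharacter $\phi$. It is well known that the category of $D(u^{\ge})$-modules is $\mathcal{C}\boxtimes\mathcal{P}$, each factor being nondegenerate and the centralizer of the other (cf. \cite[Section 5]{DEN}). The Brauer group of $\mathcal{P}$ is the classical graded Brauer group $B_\phi(k,\Gamma)$ of \cite{CGO}.

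\begin{theorem}\label{borel}
Assume (\ref{large}). Then
$$BQ(k,u^{\ge})\cong\bigl(BM(k,u_q(\g),R)\times B_\phi(k,\Gamma)\bigr)/Br(k),$$
where $Br(k)$ is embedded antidiagonally.
\end{theorem}
\pf The Brauer group depends only on the braided category. So $BQ(k,u^{\ge})$ is the group $BM$ of the quasi-triangular Hopf algebra $u\ot k^\Gamma$. Since the factors centralize each other, pull-back along the two projections gives a homomorphism
$$\Psi\colon BM(k,u,R)\times B_\phi(k,\Gamma)\longrightarrow BQ(k,u^{\ge}).$$

Over $\kb$ these three groups are groups of braided autoequivalences (\cite{DN}). A braided autoequivalence of $\mathcal{C}\boxtimes\mathcal{P}$ preserves $\mathcal{P}$, which is generated by the invertible objects. It therefore preserves the centralizer $\mathcal{C}$, and being braided it is isomorphic to the product of its two restrictions. So $\Psi$ is an isomorphism over $\kb$.

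The map $\pi$ is surjective for $u$, by Theorem \ref{metaplectic}(iv). It is also surjective for $k^\Gamma$. Indeed, by Lemma \ref{bounded} each class over $\kb$ contains a graded division algebra. This is a twisted group algebra of a subgroup of $\Gamma$, whose cocycle may be chosen with values in the powers of $q$, and so it is defined over $k$.

Hence every class in $BQ(k,u^{\ge})$ agrees, modulo the image of $\Psi$, with one that is trivial over $\kb$. The Hopf algebras $u\ot k^\Gamma$ and $k^\Gamma$ have the same characters, so by Theorem \ref{points}(i) such a class comes from $B_\phi(k,\Gamma)$. Thus $\Psi$ is surjective.

If $\Psi(x,y)=1$, then $x$ is trivial over $\kb$, so $x\in Br(k)$. Then $xy\in B_\phi(k,\Gamma)$ becomes trivial over $u\ot k^\Gamma$. Applying (B1) and restricting the action to $k^\Gamma$, we get $xy=1$. \qed

For $\g=\mathfrak{sl}_2$ all our hypotheses hold for every odd $\ell\ge3$, and the algebras $u^{\ge}$ are the Taft algebras of dimension $\ell^2$.

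\begin{corollary}
Let $\ell\ge3$ be odd and let $k$ be a field of characteristic zero containing a primitive $\ell$-th root of unity. The full Brauer group of a Taft algebra of dimension $\ell^2$ is the central product, over $Br(k)$, of $B_\phi(k,\mathbb{Z}/\ell)$ and the extension of $PGL_2(k)$ by $Br(k)$ attached to the norm residue symbol of degree $\ell$.
\end{corollary}

\end{document}
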